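\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Complement of a Brownian path]{Bottom of the spectrum for the complement of a Brownian path on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
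We remove a Brownian path of duration $t$, or a thin neighborhood of it, from the torus of dimension $d\ge3$ and study the lowest Dirichlet eigenvalues of what remains. For the bare path in dimension three, the principal eigenvalue is almost surely asymptotic to $2\pi^4t^2/(3\log t)^2$, the eigenvalue of the largest inscribed ball. This settles a problem of Goodman and den Hollander. In every dimension we find exactly how thin the neighborhood may be for the ball to give the right answer, and in that range we determine both tails and the number of low eigenvalues. The proof combines a first-pole estimate for hitting times with a coarse-graining by capacity.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a Brownian motion with generator $\frac12\Delta$ on the unit torus $\T=\R^d/\Z^d$, $d\ge3$. We run it up to a large time $t$ and delete every point within distance $\rho=\rho(t)\ge0$ of its path. This leaves the random open set
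\[
\Omega_t:=\{x\in\T:\dist(x,W[0,t])>\rho\}.
\]
Write $\lambda_1(t)\le\lambda_2(t)\le\cdots$ for the Dirichlet eigenvalues of $-\frac12\Delta$ on $\Omega_t$, all equal to $\infty$ if $\Omega_t$ is empty. The basic case is $d=3$ and $\rho=0$, where the bare path is large enough to carry a boundary condition.

The largest ball missed by the path gives a one-sided estimate. Put
\[
R_t:=\max_{x\in\T}\dist(x,W[0,t]),\qquad
\kappa:=\frac{2\pi^{d/2}}{\Gamma(d/2-1)},\qquad
\phi=\phi(t):=\Bigl(\frac{d\log t}{(d-2)\kappa t}\Bigr)^{\frac1{d-2}}.
\]
It is known that $R_t/\phi\to1$, see \cite{DPR,GH}. If $\lambda_*$ is the principal eigenvalue of the unit ball, then
\begin{equation}\label{eq:ball}
\lambda_1(t)\le\lambda_*\,(R_t-\rho)_+^{-2}.
\end{equation}
Goodman and den Hollander \cite[Corollary 1.7]{GH} proved that $\phi^2\lambda_1(t)\to\lambda_*$, with a large deviation principle, provided that
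\begin{equation}\label{eq:GHrange}
\phi\,(\log t)^{-1/d}\ll\rho\ll\phi .
\end{equation}
In this range $\Omega_t$ breaks into small components, and their proof examines the components one at a time. For $\rho=0$ the set $\Omega_t$ is connected and dense, so there are no components to examine. The case $d=3$, $\rho=0$ is singled out and left open in \cite[Section 1.6.2]{GH}. Our first result resolves it.

\begin{thm}\label{thm:three}
Let $d=3$ and $\rho=0$. Then
\[
\lim_{t\to\infty}\Bigl(\frac{\log t}{t}\Bigr)^2\lambda_1(t)=\frac{2\pi^4}{9}
\]
almost surely and in $L^q$ for every $q<\infty$. In particular $R_t^2\lambda_1(t)\to\pi^2/2$ almost surely, so that \eqref{eq:ball} is asymptotically an equality.
\end{thm}

For $d\ge4$ the path is polar, and some thickness is needed. To say how much, define for $0\le r\le\frac12$
\[
\chi(r):=\begin{cases}1&\text{if }d=3,\\ 1/\log(1/r)&\text{if }d=4,\\ r^{d-4}&\text{if }d\ge5,\end{cases}
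\]
with $\chi(0)=0$ when $d=4$. Our condition on the radius is
\begin{equation}\label{eq:A}
\rho/\phi\to0\qquad\text{and}\qquad\chi(\rho/\phi)\log t\to\infty .
\end{equation}
All exponents will be expressed through the increasing continuous function
\[
J(\lambda):=\frac{d}{d-2}\Bigl(1-(\lambda_*/\lambda)^{\frac{d-2}2}\Bigr),\qquad\lambda>0,
\]
which vanishes at $\lambda_*$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and assume \eqref{eq:A}. The following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] If $0<\lambda<\lambda_*$, then $\pr(\phi^2\lambda_1(t)\le\lambda)=t^{J(\lambda)+o(1)}$.
\item[(b)] If $\lambda>\lambda_*$, then $\pr(\phi^2\lambda_1(t)\ge\lambda)=\exp\bigl(-t^{J(\lambda)+o(1)}\bigr)$.
\item[(c)] If $\lambda>\lambda_*$, then $\log\#\{j:\phi^2\lambda_j(t)\le\lambda\}/\log t\to J(\lambda)$ in probability.
\end{enumerate}
In particular, $\phi^2\lambda_1(t)\to\lambda_*$ in probability.
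\end{thm}

The second requirement in \eqref{eq:A} is empty when $d=3$. In higher dimensions it is also necessary.

\begin{thm}\label{thm:sharp}
Let $d\ge4$ and $M>0$. There is $\delta=\delta(d,M)>0$ with the following property. If $\rho/\phi\to0$ and $\chi(\rho/\phi)\log t\le M$ along a sequence $t\to\infty$, then $\pr(\phi^2\lambda_1(t)\le\lambda_*-\delta)\to1$ along that sequence.
\end{thm}

\begin{rem}
Given $\rho\ll\phi$, condition \eqref{eq:A} reads $\rho=t^{-1/2-o(1)}$ for $d=4$, and $\rho\gg\phi(\log t)^{-1/(d-4)}$ for $d\ge5$. It therefore allows radii well below $t^{-1/(d-2)}$, the typical distance from a point to the path. To interpret it, take $\phi$ as the unit of length. A unit ball is typically crossed by order $\log t$ strands of the path, and a thickened strand has capacity of order $\chi(\rho/\phi)$.
\end{rem}

The upper bound on the probability in (b) is due to Goodman and den Hollander. They conjectured in \cite[Section 1.6.1]{GH} that it is sharp in the range \eqref{eq:GHrange}, and made the same conjecture for the inradius. Part (b) proves the first conjecture and implies the second.

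\begin{cor}\label{cor:inradius}
For $d\ge3$ and $0<a<1$, we have $\pr(R_t<a\phi)=\exp\bigl(-t^{\frac d{d-2}(1-a^{d-2})+o(1)}\bigr)$.
\end{cor}

We work throughout in units of $\phi$. Set
\[
N:=1/\phi,\qquad u:=t\phi^{d-2},\qquad r:=\rho N,\qquad X_v:=NW_{v/N^2}.
\]
Then $X$ is a Brownian motion on $\T_N:=\R^d/N\Z^d$, and time $t$ becomes $uN^d$. For large $t$,
\begin{equation}\label{eq:entropy}
N^d\le e^{\kappa u}=t^{d/(d-2)},\qquad N^d=t^{d/(d-2)-o(1)} .
\end{equation}
Let $O_T$ be the closed $r$-neighborhood of $X[0,T]$, and let $\lambda(U)$ be the principal Dirichlet eigenvalue of an open set $U$. Thus $\phi^2\lambda_1(t)=\lambda(\T_N\setminus O_{uN^d})$, and \eqref{eq:A} says that $r\to0$ and $u\chi(r)\to\infty$.

The probabilistic input is a bound on the hitting time $\tau_K:=\inf\{v\ge0:X_v\in K\}$. It has the correct exponential rate and is uniform in the shape of $K$. Here $\capa$ is Newtonian capacity, normalized so that the unit ball has capacity $\kappa$.

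\begin{lem}\label{lem:hit}
Let $L\ge1$ and $0<\delta<1$. For $N\ge N_0(d,L,\delta)$ and every compact $K\subset[-L,L]^d$ with $\capa K>\delta$,
\[
\sup_{x\in\T_N}\E_x\exp\bigl((\capa K-\delta)\,\tau_K/N^d\bigr)\le C\capa(K)/\delta,
\]
where $C$ depends only on $d$.
\end{lem}

The path does not have to avoid a region in order to leave a low eigenvalue there. It may instead cross the region while depositing very little capacity. We treat each visit as a trial that deposits capacity with probability close to one, and Lemma~\ref{lem:hit} then shows that crossing is no cheaper than avoiding. The outcome is our central estimate.

\begin{lem}\label{lem:local}
Assume \eqref{eq:A}. Fix $\lambda>0$ and an integer $L\ge1$, and let $D=(-L,L)^d$. Then
\[
\sup_{x\in\T_N}\pr_x\bigl(\lambda(D\setminus O_{(u-1)N^d})\le\lambda\bigr)\le\exp\Bigl(-\kappa u\,(\lambda_*/\lambda)^{\frac{d-2}2}+o(u)\Bigr).
\]
\end{lem}

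\subsection{Related Literature}
Dembo, Peres and Rosen \cite{DPR} found the first order of the time needed for Brownian motion to come within $\eps$ of every point of a closed manifold of dimension $d\ge3$. On the torus this is equivalent to the first order of $R_t$. Van den Berg, Bolthausen and den Hollander studied the heat content, inradius and torsional rigidity of the complement of a Brownian path in \cite{BBH1,BBH2}. The work closest to ours is \cite{GH}, whose results on inscribed balls supply one half of each part of Theorem~\ref{thm:main}. We know of no earlier determination of the constant in Theorem~\ref{thm:three}. In dimension two the geometry is different, and a limit law for the cover time was proved recently by Dembo, Rosen and Zeitouni \cite{DRZ}.

Our approach to hitting times comes from Dey and Kim \cite{DK}. For one- and two-point sets in the discrete torus, they express the generating function of the survival probability through the Green's generating function. The poles interlace with the spectrum, and the tail is read off from the first pole. In Section~\ref{sec:pole} we carry their equation for the pole over to arbitrary compact targets by averaging against a measure. For a fixed target, the resulting eigenvalue asymptotics are classical \cite{Cou}. Exponential approximation of hitting times through the spectral gap is due to Aldous and Brown \cite{AB}; see \cite{BHT} for refinements.

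For Poissonian obstacles, the principle that low eigenvalues come from empty balls goes back to Donsker and Varadhan \cite{DV}. Our division into light and heavy cubes is a simple form of Sznitman's enlargement of obstacles \cite{Sz}, and of the capacitary criteria of Molchanov and Maz'ya \cite{Maz,MS}. In the Poissonian setting disjoint cubes are independent and emptying a set costs its volume. Here the cubes are strongly dependent and the cost is a capacity, which is why we reveal the obstacle in time order.

The lattice analogue of Corollary~\ref{cor:inradius} was proved by Li, Shi and Xu \cite{LSX}. As in their work, our lower bound in (b) lets the path run freely and forces it to visit the few places that it has missed.

\subsection{Roadmap}
Section~\ref{sec:pre} collects the facts that we quote and states four auxiliary lemmas. Section~\ref{sec:pole} locates the first pole and deduces Lemma~\ref{lem:hit}. The auxiliary lemmas and Lemma~\ref{lem:local} are proved in Section~\ref{sec:aux}, and the main results in Section~\ref{sec:main}. Section~\ref{sec:disc} lists what remains open.

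\section{Preliminaries}\label{sec:pre}

\subsection{Notations and Conventions}
Constants $c,C$ depend only on $d$ unless stated otherwise, and may change from line to line. Limits are taken as $t\to\infty$, with all parameters other than $N,u,r$ fixed. We write $|F|$ for the volume of $F$, $F^{(r)}$ for its closed $r$-neighborhood, and $\omega$ for the volume of the unit ball. Subsets of $\T_N$ of bounded diameter are identified with subsets of $\R^d$.

Put $\cE(\psi):=\frac12\int|\nabla\psi|^2$. The Dirichlet eigenvalues of an open set $U$ are those of the form $\cE$ on $H^1_0(U)$, and $\cN(U,\lambda)$ is the number of them that are at most $\lambda$.

\subsection{Green's Function and Capacity}
Let $G(x):=\kappa^{-1}|x|^{2-d}$ and $I(\mu,\nu):=\iint G(x-y)\,\mu(dx)\nu(dy)$. For compact $K\subset\R^d$,
\begin{equation}\label{eq:cap}
\capa K=\inf_w\cE(w)=\max_\mu\bigl(2\mu(K)-I(\mu,\mu)\bigr).
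\end{equation}
Here $w$ runs over compactly supported Lipschitz functions with $w\ge1$ on $K$, and $\mu$ over finite positive measures on $K$. One may restrict to $w$ with values in $[0,1]$ that equal $1$ near $K$. The maximum is attained at the equilibrium measure $e_K$, for which $e_K(K)=I(e_K,e_K)=\capa K$. Capacity is monotone, subadditive, homogeneous of degree $d-2$, and continuous along increasing unions. See \cite{Maz,PS} for these facts.

We use the Faber--Krahn inequality \cite{Cha} and the isocapacitary inequality \cite{Maz}:
\begin{equation}\label{eq:iso}
\lambda(U)\ge\lambda_*(\omega/|U|)^{2/d},\qquad\capa K\ge\kappa(|K|/\omega)^{(d-2)/d}
\end{equation}
for bounded open $U\subset\R^d$ and compact $K\subset\R^d$.

Let $p_v$ be the heat kernel on $\T_N$ and $g_N(x):=\int_0^\infty(p_v(0,x)-N^{-d})\,dv$. The function $g_1-G$ has constant Laplacian near the origin, so it is bounded on $[-\frac12,\frac12]^d$. By scaling,
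\begin{equation}\label{eq:green}
|g_N(x)-G(x)|\le CN^{2-d}\qquad\text{for }x\in[-N/2,N/2]^d\setminus\{0\}.
\end{equation}
We also need the standard bounds
\begin{equation}\label{eq:heat}
p_{N^2}(x,y)\le CN^{-d},\qquad\int_0^{N^d}p_v(x,y)\,dv\le C\bigl(1+\dist(x,y)^{2-d}\bigr).
\end{equation}

\subsection{Inscribed Balls}
The following is contained in \cite[Corollaries 1.5 and 1.8]{GH}. Note that $J(\lambda_*/a^2)=\frac d{d-2}(1-a^{d-2})$.

\begin{thm}[Goodman and den Hollander]\label{thm:GH}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] If $a>1$, then $\pr(R_t\ge a\phi)=t^{J(\lambda_*/a^2)+o(1)}$.
\item[(ii)] If $0<a<1$, then $\pr(R_t<a\phi)\le\exp(-t^{J(\lambda_*/a^2)+o(1)})$.
\item[(iii)] If $0<a<1$ and $B_t$ is the largest number of disjoint closed balls of radius $a\phi$ in $\T\setminus W[0,t]$, then $\log B_t/\log t\to J(\lambda_*/a^2)$ in probability.
\end{enumerate}
\end{thm}

\subsection{Light and Heavy Cubes}
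Let $D=(-L,L)^d$ with $L$ a positive integer, let $1/s$ be a positive integer, and let $0<\eta<1$. Tile $\overline D$ by a family $\cQ$ of $(2L/s)^d$ closed cubes of side $s$. For a cube $Q$, let $Q^*$ be the concentric closed cube of side $3s$. Given a compact set $O$, we call $Q$ \emph{light} if
\[
\capa(O\cap Q^*)\le\eta s^{d-2},
\]
and \emph{heavy} otherwise. The first lemma is deterministic.

\begin{lem}\label{lem:light}
Let $A$ be the union of the light cubes of $\cQ$.
\begin{enumerate}
\item[(i)] Every $\psi\in C_c^\infty(D\setminus O)$ satisfies $\int_{D\setminus A}\psi^2\le Cs^2\eta^{-1}\cE(\psi)$.
\item[(ii)] For $\lambda,\delta>0$ there is $s_0=s_0(d,L,\lambda,\delta,\eta)>0$ such that, if $s\le s_0$ and $\lambda(D\setminus O)\le\lambda$, then $\capa A\ge\kappa(\lambda_*/\lambda)^{(d-2)/2}-\delta$.
\end{enumerate}
\end{lem}

The second lemma says that a visit to a light cube almost always adds capacity, whatever has been deposited before.

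\begin{lem}\label{lem:trial}
For $0<p<1$ there are $\eta,c_0\in(0,1)$, depending only on $d$ and $p$, with the following property. Let $Q$ be a cube of side $s\le1$, let $x\in Q$, and let $0\le r\le s/4$ with $\chi(r)>0$. Let $\sigma$ be the exit time of $X$ from $B(x,s/2)$. For every compact $F\subset Q^*$ with $\capa F\le\eta s^{d-2}$,
\[
\pr_x\Bigl(\capa\bigl(F\cup X[0,\sigma]^{(r)}\bigr)\ge\capa F+c_0s^{d-2}\chi(r)\Bigr)\ge1-p .
\]
\end{lem}

A \emph{trial at $Q$} starts at a stopping time $\alpha$ with $X_\alpha\in Q$ and ends at the next exit time $\beta$ from $B(X_\alpha,s/2)$. It is \emph{successful} if $Q$ is already heavy for $O_\alpha$, or if
\[
\capa(O_\beta\cap Q^*)\ge\capa(O_\alpha\cap Q^*)+c_0s^{d-2}\chi(r).
\]
Since $X[\alpha,\beta]^{(r)}\subset Q^*$, Lemma~\ref{lem:trial} shows that a trial succeeds with conditional probability at least $1-p$ given the past. A cube is heavy once it has had
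\begin{equation}\label{eq:n}
n:=\bigl\lfloor\eta/(c_0\chi(r))\bigr\rfloor+1
\end{equation}
successful trials in non-overlapping time intervals. Under \eqref{eq:A} we have $n=o(u)$.

The next lemma is a form of the IMS localization formula \cite{CFKS}.

\begin{lem}\label{lem:IMS}
There is $C_*=C_*(d)$ such that for $L\ge3$ and $N\ge10L$ one can find at most $N^d$ translates $D_i\subset\T_N$ of $D$ with
\[
\cN(\T_N\setminus O,\lambda)\le\sum_i\cN\bigl(D_i\setminus O,\lambda+C_*L^{-2}\bigr)
\]
for every compact $O\subset\T_N$ and every $\lambda>0$.
\end{lem}

The last lemma is needed only for Theorem~\ref{thm:sharp}. For $0<b<\frac1{10}$, define the shell $\cS_x:=\{y\in\T_N:1-b\le\dist(x,y)\le1+b\}$.

\begin{lem}\label{lem:shell}
Let $d\ge4$, fix $b$, and suppose that $r>0$ and $r\to0$. For all large $t$ and all $x\in\T_N$,
\[
\pr\bigl(\capa(O_{uN^d}\cap\cS_x)>Cb\,u\chi(r)\bigr)\le e^{-2\kappa u},
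\]
where $C$ does not depend on $b$.
\end{lem}

\section{The first pole}\label{sec:pole}
The operator $-\frac12\Delta$ on $\T_N$ has eigenfunctions $\varphi_k(x)=e^{2\pi i\langle k,x\rangle/N}$ and eigenvalues $\gamma_k=2\pi^2|k|^2/N^2$, for $k\in\Z^d$. Let $\gamma=2\pi^2/N^2$ be the spectral gap. For a probability measure $\mu$ on $\T_N$, put $\hat\mu_k:=\int\varphi_k\,d\mu$ and
\[
f_\mu(z):=N^{-d}\sum_{k\ne0}\frac{|\hat\mu_k|^2}{\gamma_k-z},\qquad0\le z<\gamma .
\]
Integrating the Fourier expansion of the heat kernel in time gives
\begin{equation}\label{eq:f0}
f_\mu(0)=\iint g_N(x-y)\,\mu(dx)\mu(dy).
\end{equation}
On the discrete torus, with $\mu$ uniform on two points, the equation $zf_\mu(z)=N^{-d}$ is the continuous-time form of the equation for the poles in \cite{DK}. For a general target its first root still bounds the killing rate from below.

\begin{lem}\label{lem:pole}
Let $K\subsetneq\T_N$ be compact and let $\mu$ be a probability measure on $K$ with $f_\mu(0)<\infty$. If $0<z<\gamma$ and $zf_\mu(z)\le N^{-d}$, then $\lambda(\T_N\setminus K)\ge z$. Consequently
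\[
\lambda(\T_N\setminus K)\ge\bigl(N^df_\mu(0)+1/\gamma\bigr)^{-1}.
\]
\end{lem}

\begin{proof}
Let $\psi=\sum_k\psi_k\varphi_k$ belong to $C_c^\infty(\T_N\setminus K)$. Since $\int\psi\,d\mu=0$, we have $\psi_0=-\sum_{k\ne0}\psi_k\hat\mu_k$. By the Cauchy--Schwarz inequality,
\[
z|\psi_0|^2\le zN^df_\mu(z)\sum_{k\ne0}(\gamma_k-z)|\psi_k|^2\le\sum_{k\ne0}(\gamma_k-z)|\psi_k|^2 .
\]
This says $z\|\psi\|_2^2\le\cE(\psi)$, which is the first claim. For the second, note that $f_\mu(z)\le f_\mu(0)/(1-z/\gamma)$. The choice $z=(N^df_\mu(0)+1/\gamma)^{-1}$ has $1-z/\gamma=zN^df_\mu(0)$, and so it satisfies $zf_\mu(z)\le N^{-d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Take $\mu=e_K/\capa K$. By \eqref{eq:green} and \eqref{eq:f0}, $f_\mu(0)\le1/\capa K+CN^{2-d}$. As $\capa K\le CL^{d-2}$, Lemma~\ref{lem:pole} gives, for $N\ge N_0$,
\[
N^d\lambda(\T_N\setminus K)\ge\theta':=\capa K-\delta/2 .
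\]
By the spectral theorem for the killed semigroup, a uniformly started motion avoids $K$ up to time $vN^d$ with probability at most $e^{-\theta'v}$. We may assume that $\theta'N^{2-d}\le1$. The Markov property at time $N^2$ and \eqref{eq:heat} then give $\pr_x(\tau_K>vN^d)\le Ce^{-\theta'v}$ for all $x$ and all $v\ge0$. With $\theta=\capa K-\delta$ we conclude that
\[
\E_xe^{\theta\tau_K/N^d}\le1+C\theta\int_0^\infty e^{-\delta v/2}\,dv\le C\capa(K)/\delta .\qedhere
\]
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:light}}
(i) Extend $\psi$ by zero. Let $Q$ be heavy and let $\bar\psi$ be the mean of $\psi$ over $Q^*$. The Poincar\'e inequality gives
\[
\int_{Q^*}(\psi-\bar\psi)^2\le Cs^2\int_{Q^*}|\nabla\psi|^2 .
\]
Reflect $\bar\psi-\psi$ across the faces of $Q^*$ and multiply by a cutoff at scale $s$. This produces a compactly supported Lipschitz function $w$ that agrees with $\bar\psi-\psi$ on $Q^*$ and has $\cE(w)\le C\int_{Q^*}|\nabla\psi|^2$. It equals $\bar\psi$ on $O\cap Q^*$. Hence, by \eqref{eq:cap},
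\[
\bar\psi^{\,2}\eta s^{d-2}\le\bar\psi^{\,2}\capa(O\cap Q^*)\le C\int_{Q^*}|\nabla\psi|^2 .
\]
The two bounds together give $\int_Q\psi^2\le Cs^2\eta^{-1}\int_{Q^*}|\nabla\psi|^2$. Sum over the heavy cubes, noting that the cubes $Q^*$ have bounded overlap.

(ii) Let $0<\eps<1$. Choose $\psi\in C_c^\infty(D\setminus O)$ with $\|\psi\|_2=1$ and $\cE(\psi)\le\lambda+\eps$, and put $h=\eps|D|^{-1/2}$. The function $(|\psi|-h)_+$ has norm at least $1-\eps$ and energy at most $\lambda+\eps$. The Faber--Krahn inequality, followed by part (i) and Chebyshev's inequality, gives
\[
\omega\Bigl(\frac{\lambda_*(1-\eps)^2}{\lambda+\eps}\Bigr)^{d/2}\le|\{|\psi|>h\}|\le|A|+\frac{Cs^2(\lambda+1)}{\eta h^2}.
\]
Taking first $\eps$ and then $s$ small, we can bring the resulting lower bound on $|A|$ as close as we wish to $\omega(\lambda_*/\lambda)^{d/2}$. Now apply the second inequality in \eqref{eq:iso}.\qed

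\subsection{Proof of Lemma~\ref{lem:trial}}
Since $\chi(r/s)\ge\chi(r)$, scaling reduces the claim to $s=1$. We may take $X$ to be a Brownian motion in $\R^d$. Choose $h=h(d,p)\in(0,\frac12)$ such that $\pr_x(\sigma\le2h)\le p/3$.

Given the path, let $\nu$ be the law of $X_V+rY$, where $V$ is uniform on $[h,2h]$ and $Y$ is independent and uniform in the unit ball. On the event $\{\sigma>2h\}$, the probability measure $\nu$ is carried by $X[0,\sigma]^{(r)}$.

Convolving $G$ with the Gaussian density at time $v$ gives a function bounded by $Cv^{1-d/2}$. Convolving it with the law of $rY$ gives a function bounded by $Cr^{2-d}$. Therefore
\[
\E_xI(e_F,\nu)\le Ch^{1-d/2}\eta,\qquad
\E_xI(\nu,\nu)\le\frac Ch\int_0^h(v+r^2)^{1-d/2}\,dv\le\frac{C}{h\chi(r)} .
\]
By Markov's inequality we can choose $\eta$ and $c_0$, depending only on $d$ and $p$, so that each of the bounds
\[
I(e_F,\nu)\le\tfrac12,\qquad I(\nu,\nu)\le\frac1{4c_0\chi(r)}
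\]
fails with probability at most $p/3$. Suppose that both hold and that $\sigma>2h$. Insert $\mu=e_F+y\nu$, with $y>0$, into \eqref{eq:cap}. We get
\[
\capa\bigl(F\cup X[0,\sigma]^{(r)}\bigr)\ge\capa F+2y\bigl(1-I(e_F,\nu)\bigr)-y^2I(\nu,\nu)\ge\capa F+y-\frac{y^2}{4c_0\chi(r)} .
\]
The choice $y=2c_0\chi(r)$ finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:local}}
Write $K_\lambda=\kappa(\lambda_*/\lambda)^{(d-2)/2}$, fix $0<\delta<\min(1,K_\lambda/3)$, and put $\theta=K_\lambda-2\delta$. We choose the remaining parameters in the following order.

By Lemma~\ref{lem:hit} there is $C_1=C_1(d,L,\delta)\ge1$ such that, for large $N$,
\begin{equation}\label{eq:C1}
\sup_x\E_xe^{\theta\tau_K/N^d}\le C_1\qquad\text{for all compact }K\subset\overline D\text{ with }\capa K\ge K_\lambda-\delta .
\end{equation}
It is essential that $C_1$ does not depend on the mesh. Next put $p=1/(4C_1)$ and take $\eta,c_0$ from Lemma~\ref{lem:trial}. Finally take $s\le s_0$ as in Lemma~\ref{lem:light}(ii). For large $t$ we have $r\le s/4$ and $\chi(r)>0$.

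Let $T=(u-1)N^d$. If $\lambda(D\setminus O_T)\le\lambda$, then some family of cubes of $\cQ$, whose union $A$ has $\capa A\ge K_\lambda-\delta$, consists of cubes that are light for $O_T$. There are at most $2^{|\cQ|}$ candidate families. Fix one of them.

Put $\beta_0=0$. For $j\ge1$, let $\alpha_j$ be the first time from $\beta_{j-1}$ on at which $X$ is in $A$. At time $\alpha_j$ we start a trial at a cube of the family containing $X_{\alpha_j}$, chosen by a fixed rule. Let $\beta_j$ be the time at which this trial ends, and set
\[
Y_j:=\exp\bigl(\theta(\beta_j-\beta_{j-1})/N^d\bigr).
\]
Given the past at time $\alpha_j$, the duration of the trial is distributed as the exit time $\sigma$ of a ball of radius $s/2$ from its center. For large $N$ we have $\E e^{\theta\sigma/N^d}\le1+p$. Hence the conditional mean of $e^{\theta(\beta_j-\alpha_j)/N^d}$ is at most $2$, and the part of this mean coming from failure is at most $2p$. Combining this with \eqref{eq:C1}, we obtain
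\[
\E\bigl(Y_j\mid\mathcal F_{\beta_{j-1}}\bigr)\le2C_1,\qquad
\E\bigl(Y_j\mathbf 1\{\text{trial $j$ fails}\}\mid\mathcal F_{\beta_{j-1}}\bigr)\le2pC_1=\tfrac12,
\]
where $(\mathcal F_v)$ is the filtration of $X$.

Let $Z_m$ be the time at which the $m$-th successful trial ends, with $Z_0=0$. Summing over the number of failures before the next success gives
\[
\E\bigl(e^{\theta(Z_m-Z_{m-1})/N^d}\mid\mathcal F_{Z_{m-1}}\bigr)\le\sum_{k\ge0}2^{-k}\cdot2C_1=4C_1 .
\]
If all cubes of the family are light for $O_T$, then each of them has had fewer than $n$ successful trials by time $T$, with $n$ as in \eqref{eq:n}. In that case $Z_{n|\cQ|}>T$. By Markov's inequality and a union bound over the families,
\[
\pr_x\bigl(\lambda(D\setminus O_T)\le\lambda\bigr)\le2^{|\cQ|}(4C_1)^{n|\cQ|}e^{-\theta(u-1)}=e^{-\theta u+o(u)} .
\]
The last step uses that $|\cQ|$ is fixed and $n=o(u)$. As $\delta$ can be arbitrarily small, the lemma follows.\qed

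\subsection{Proof of Lemma~\ref{lem:IMS}}
Take a smooth $\zeta:\R\to[0,1]$ supported in $(-1,1)$ with $\sum_{j\in\Z}\zeta(\cdot-j)^2=1$. Let $h=N/\lceil2N/L\rceil$, so that $L/3\le h\le L/2$. For each point $x_i$ of the grid of spacing $h$ in $\T_N$, put
\[
\zeta_i(x)=\prod_{l=1}^d\zeta\bigl((x-x_i)_l/h\bigr),\qquad D_i=x_i+D .
\]
There are at most $N^d$ grid points, and $\zeta_i$ is supported in $D_i$. Moreover $\sum_i\zeta_i^2=1$ and $\frac12\sum_i|\nabla\zeta_i|^2\le C_*L^{-2}$. The map $\psi\mapsto(\zeta_i\psi)_i$ sends $H^1_0(\T_N\setminus O)$ into $\bigoplus_iH^1_0(D_i\setminus O)$ and preserves the $L^2$ norm. It also satisfies
\[
\sum_i\cE(\zeta_i\psi)=\cE(\psi)+\frac12\int\psi^2\sum_i|\nabla\zeta_i|^2\le\cE(\psi)+C_*L^{-2}\|\psi\|_2^2 .
\]
Apply the min-max principle to the image of the span of the eigenfunctions with eigenvalue at most $\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem:shell}}
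Write $\cS=\cS_x$ and assume $r\le b^2$. Let $\sigma_a$ be the first time at which $X$ is at distance $a$ from its starting point, so that $\E\sigma_a=a^2/d$.

\emph{Step 1: one piece.} We claim that
\begin{equation}\label{eq:piece}
\E\capa X[0,\sigma_1]^{(r')}\le C\chi(r')\qquad\text{for }0<r'\le\tfrac12 .
\end{equation}
For $d\ge5$, cut the path at its successive displacements of size $r'$. By Wald's identity, the mean number of parts begun before $\sigma_1$ is at most $C(r')^{-2}$. The $r'$-neighborhood of a part lies in a ball of radius $2r'$, and \eqref{eq:piece} follows by subadditivity.

For $d=4$, Asselah, Schapira and Sousi \cite{ASS} proved that $T^{-1}(\log T)\,\E\capa X[0,T]^{(1)}$ has a finite limit as $T\to\infty$, for Brownian motion in $\R^4$. By scaling, $\E\capa X[0,1]^{(r')}\le C\chi(r')$. Summing over the unit time intervals begun before $\sigma_1$ gives \eqref{eq:piece}.

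In both cases, scaling \eqref{eq:piece} gives
\[
\E\capa X[0,\sigma_b]^{(r)}\le Cb^{d-2}\chi(r/b)\le Cb^2\chi(r).
\]

\emph{Step 2: the mean up to time $N^d$.} Start a piece when $X$ is in $\cS^{(r)}$, end it after a displacement of size $b$, and repeat. The set $X[0,N^d]^{(r)}\cap\cS$ is covered by the $r$-neighborhoods of the pieces begun by time $N^d$.

Each piece has conditional mean duration $b^2/d$ and stays in $\cS^{(2b)}$. The potential $\int_{\cS^{(2b)}}\dist(y,z)^{2-d}\,dz$ is at most $Cb$ for every $y$, by Newton's theorem. So, by \eqref{eq:heat}, the mean time spent in $\cS^{(2b)}$ up to time $N^d$ is at most $Cb$. The last piece overshoots time $N^d$ by at most $b^2/d$ on average. It follows that the mean number of pieces is at most $C/b$. By Step 1 and the strong Markov property,
\[
\sup_y\E_y\capa\bigl(X[0,N^d]^{(r)}\cap\cS\bigr)\le m:=Cb\chi(r).
\]

\emph{Step 3: the exponential bound.} Put $T_0=0$ and
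\[
T_{k+1}:=\inf\bigl\{T\ge T_k:\capa\bigl(X[T_k,T]^{(r)}\cap\cS\bigr)>2m\bigr\}.
\]
The set $X[T_k,T_{k+1}]^{(r)}$ is the increasing union of the sets $X[T_k,T]^{(r)}$, $T<T_{k+1}$, together with one ball of radius $r$. Its intersection with $\cS$ therefore has capacity at most $2m+\kappa r^{d-2}$, which is at most $3m$ for small $r$.

By Step 2, $T_{k+1}-T_k\ge N^d$ with conditional probability at least $\frac12$. Hence
\[
\pr(T_k\le uN^d)\le e^u\bigl((1+e^{-1})/2\bigr)^k .
\]
For $k=\lceil C'u\rceil$ with $C'=C'(d)$ large, this is at most $e^{-2\kappa u}$. On the event $\{T_k>uN^d\}$, subadditivity gives $\capa(O_{uN^d}\cap\cS)\le3mk\le Cb\,u\chi(r)$.\qed

\section{Proofs of Main Results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\lambda>0$ and $\delta>0$. Put $\lambda'=\lambda+\delta$ and choose an integer $L\ge3$ with $C_*L^{-2}\le\delta$. Call a box $D_i$ from Lemma~\ref{lem:IMS} \emph{bad} if $\lambda(D_i\setminus O_{(u-1)N^d})\le\lambda'$. By Lemma~\ref{lem:local}, translation invariance and \eqref{eq:entropy},
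\begin{equation}\label{eq:bad}
\E\,\#\{\text{bad boxes}\}\le t^{J(\lambda')+o(1)} .
\end{equation}
Apply Lemma~\ref{lem:IMS} with $O=O_{uN^d}$. By domain monotonicity, a box that is not bad contributes nothing, and a bad box contributes at most the constant $\cN(D,\lambda')$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:count}
\E\,\#\{j:\phi^2\lambda_j(t)\le\lambda\}\le t^{J(\lambda)+o(1)}\qquad\text{for every }\lambda>0 .
\end{equation}

\emph{Parts (a) and (c).} Both upper bounds follow from \eqref{eq:count} and Markov's inequality. For the lower bounds, let $a>(\lambda_*/\lambda)^{1/2}$. For large $t$, each ball of radius $a\phi$ missed by the path contains a ball in $\Omega_t$ whose principal eigenvalue is less than $\lambda\phi^{-2}$. For (a), apply Theorem~\ref{thm:GH}(i). For (c), take $a<1$ and apply Theorem~\ref{thm:GH}(iii) with the min-max principle. In both cases let $a$ decrease to $(\lambda_*/\lambda)^{1/2}$.

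\emph{Part (b), upper bound.} If $(\lambda_*/\lambda)^{1/2}<a<1$, then \eqref{eq:ball} shows that for large $t$
\begin{equation}\label{eq:incl}
\{\phi^2\lambda_1(t)\ge\lambda\}\subset\{R_t<a\phi\}.
\end{equation}
Apply Theorem~\ref{thm:GH}(ii) and let $a$ decrease to $(\lambda_*/\lambda)^{1/2}$.

\emph{Part (b), lower bound.} We use the last $N^d$ units of time to repair the bad boxes. Take $\delta$ so small that $J(\lambda')+2\delta<d/(d-2)$, and put $m=\lceil t^{J(\lambda')+2\delta}\rceil$. By \eqref{eq:entropy}, $m=o(N^d)$.

Take $\eta,c_0$ from Lemma~\ref{lem:trial} with $p=\frac12$. By Lemma~\ref{lem:light}(i), we can fix $s$ so small that $\lambda(D_i\setminus O)>\lambda'$ whenever all the cubes tiling $D_i$ are heavy for $O$.

By \eqref{eq:bad}, with probability at least $\frac12$ there are at most $t^{J(\lambda')+\delta}$ bad boxes. Condition on a path up to time $(u-1)N^d$ with this property. Make a list in which every cube of every bad box appears $n$ times. Since $n=o(\log t)$, the list has at most $m$ entries for large $t$.

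Next we order the list. Divide $\T_N$ into $q^d$ congruent cubic cells, where $q=\lceil m^{1/d}\rceil$. Their side $\ell=N/q$ is at least $1$ for large $t$. Arrange the cells in a sequence that begins with the cell containing $X_{(u-1)N^d}$ and in which consecutive cells are adjacent. Add to the list one dummy cube of side $s$ at the center of each cell, and sort the entries by the cell containing their center. There are now at most $Cm$ entries. Consecutive entries are within distance $C\ell$ of each other, and the first is within distance $C\ell$ of $X_{(u-1)N^d}$.

For each entry $Q$ in turn, we make two demands.
\begin{enumerate}
\item After a further time $\ell^2$, the motion is in $Q$. By the Gaussian lower bound on the heat kernel, this has conditional probability at least $cs^d\ell^{-d}\ge cs^dN^{-d}$.
\item Unless $Q$ is a dummy, a trial at $Q$ started at that moment succeeds and lasts at most one unit of time. The mean duration is $s^2/(4d)$, so this has conditional probability at least $\frac14$.
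\end{enumerate}
If all demands are met, the time used is at most $Cm(\ell^2+1)\le CN^2m^{1-2/d}=o(N^d)$. Thus every cube of every bad box is heavy by time $uN^d$. Then $\lambda(D_i\setminus O_{uN^d})>\lambda'$ for all $i$, and Lemma~\ref{lem:IMS} gives $\phi^2\lambda_1(t)>\lambda$. Therefore
\[
\pr(\phi^2\lambda_1(t)\ge\lambda)\ge\tfrac12\bigl(cs^dN^{-d}\bigr)^{Cm}=\exp\bigl(-t^{J(\lambda+\delta)+2\delta+o(1)}\bigr).
\]
Letting $\delta\downarrow0$ completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:inradius}}
The upper bound is Theorem~\ref{thm:GH}(ii). For the lower bound take $\rho=\phi/\log\log t$, which satisfies \eqref{eq:A} in every dimension. For $\lambda>\lambda_*/a^2$, combine \eqref{eq:incl} with Theorem~\ref{thm:main}(b). Then let $\lambda\downarrow\lambda_*/a^2$.\qed

\subsection{Proof of Theorem~\ref{thm:three}}
For $d=3$ we have $\lambda_*=\pi^2/2$ and $\phi=3\log t/(2\pi t)$, and $\rho=0$ satisfies \eqref{eq:A}. So the first claim is that $\phi^2\lambda_1(t)\to\lambda_*$.

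Fix $\eps>0$. By Theorem~\ref{thm:main}, $\pr(|\phi^2\lambda_1(t)-\lambda_*|>\eps)$ decays at least like a power of $t$. It is therefore summable along $t_k=(1+\eps)^k$. The function $\lambda_1(t)$ is nondecreasing, and $\phi(t_k)/\phi(t_{k+1})\to1+\eps$. The Borel--Cantelli lemma gives almost sure convergence as $\eps\downarrow0$. The same argument with Theorem~\ref{thm:GH} gives $R_t/\phi\to1$ almost surely, and hence $R_t^2\lambda_1(t)\to\lambda_*$.

For convergence in $L^q$, it suffices by \eqref{eq:ball} to show that all moments of $\phi/R_t$ stay bounded. For $\eps\le\frac1{10}$, choose at least $c\eps^{-3}$ points of $\T$ at mutual distances at least $5\eps$. Cut the path at its successive displacements of size $\eps$. Each part comes within distance $\eps$ of at most one chosen point. So if $R_t\le\eps$, at least $c\eps^{-3}-1$ parts are completed by time $t$.

The durations of the parts are i.i.d.\ and distributed as $\eps^2$ times a fixed positive random variable. The exponential Markov inequality gives
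\[
\pr(R_t\le\eps)\le C\exp\bigl(t\eps^{-2}-c\eps^{-3}\bigr).
\]
Using this for $\eps\le c/(2t)$ yields $\E R_t^{-q}\le C_qt^q$ for large $t$. By the Cauchy--Schwarz inequality,
\[
\E(\phi/R_t)^q\le2^q+C_q'(\log t)^q\,\pr(R_t<\phi/2)^{1/2},
\]
and the right side is bounded by Theorem~\ref{thm:GH}(ii).\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Increasing $\rho$ increases $\lambda_1(t)$, so we may assume that $\chi(r)\log t=M$. Then $r>0$, $r\to0$ and $u\chi(r)\le CM$. Write $O=O_{uN^d}$, and let $0<b<\frac1{10}$ be a constant to be chosen.

Take a set of at most $C(N/b)^d$ points of $\T_N$ that comes within distance $b/4$ of every point. By Lemma~\ref{lem:shell} and \eqref{eq:entropy}, with probability tending to one all of these points $x$ satisfy
\begin{equation}\label{eq:smallcap}
\capa(O\cap\cS_x)\le CMb .
\end{equation}
By Theorem~\ref{thm:GH}(ii), with probability tending to one some point of $\T_N$ is at distance at least $1-b/2$ from $X[0,uN^d]$. Once $r<b/4$, one of our chosen points $x$ then has $\dist(x,O)>1-b$. We work on these two events and take this $x$ as the origin.

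We build a test function that reaches slightly beyond the empty ball. Let $f$ be the positive principal eigenfunction of $B=B(0,1+b)$, with $\|f\|_2=1$. It satisfies $f\le Cb$ on the shell $\cS'=\{1-2b\le|y|\le1+b\}$.

By \eqref{eq:cap} and \eqref{eq:smallcap}, there is a compactly supported Lipschitz function $w:\R^d\to[0,1]$, equal to $1$ near $O\cap\cS_0$, with $\cE(w)\le C(M+1)b$. Let $\zeta$ be a Lipschitz function with values in $[0,1]$ that vanishes for $|y|\le1-2b$, equals $1$ for $|y|\ge1-3b/2$, and has $|\nabla\zeta|\le C/b$. Since $O\cap\overline B\subset\cS_0$, the function $\psi=f\cdot(1-\zeta w)$ belongs to $H^1_0(B\setminus O)$. It agrees with $f$ outside $\cS'$, so $\|\psi\|_2^2\ge1-Cb^3\ge\frac12$ for small $b$.

Integrating by parts and using the eigenvalue equation for $f$, we find
\[
\cE(\psi)-\frac{\lambda_*}{(1+b)^2}\|\psi\|_2^2=\frac12\int_Bf^2|\nabla(\zeta w)|^2\le Cb^2\cE(w)+C\int_{\cS'}w^2 .
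\]
By the trace and Sobolev inequalities, the integral of $w^2$ over a centered sphere of radius between $\frac12$ and $2$ is at most $C\cE(w)$. Hence $\int_{\cS'}w^2\le Cb\,\cE(w)$, and
\[
\phi^2\lambda_1(t)\le\frac{\lambda_*}{(1+b)^2}+C(M+1)b^2\le\lambda_*-\lambda_*b+C(M+1)b^2 .
\]
Choose $b=b(d,M)$ so small that $C(M+1)b\le\lambda_*/2$, and take $\delta=\lambda_*b/2$.\qed

\section{Discussion and Further Questions}\label{sec:disc}
\begin{enumerate}
\item Suppose that $d\ge4$ and that $\chi(\rho/\phi)\log t$ has a positive finite limit. Theorem~\ref{thm:sharp} shows that the ball no longer gives the answer, but it does not identify the limit of $\phi^2\lambda_1(t)$. We expect the obstacle to act as a potential proportional to its occupation density, as in the crushed ice problem \cite{RT}. The limit should then solve a variational problem over density profiles. We have not proved this.

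\item Theorem~\ref{thm:three} gives only the leading term. The size of the first correction and the scale of the fluctuations of $\lambda_1(t)$ are open. They should depend on how far the best region departs from a ball near its boundary.

\item By Theorem~\ref{thm:main}(c), the number of eigenvalues below $(\lambda_*+\eps)\phi^{-2}$ grows like a power of $t$. Does the principal eigenfunction nevertheless concentrate on a single ball? If so, is it the largest inscribed ball?

\item Goodman and den Hollander also conjectured that their bound on the probability that all components have small volume is sharp. That statement does not follow from Theorem~\ref{thm:main}(b), since a component can have a large volume and a large eigenvalue at once. A repair argument similar to ours may apply to it.
\end{enumerate}

\end{document}
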